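\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\lP}{l_{{\mathrm{P}}}}
\newcommand{\md}{{\mathrm{d}}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sbh}{S_{\mathrm{bh}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\begin{center}
{\LARGE Entropy of Rotating Horizons in\\[.3em]
Loop Quantum Gravity up to Extremality}\\
\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The horizon states with area at most $8\pi\gamma\lP^2a$ and angular
momentum $\hbar J$ are counted for all $J$ from zero up to
extremality, using all puncture spins and the exact area spectrum. The
entropy is $a\,s(J/a)+O(\log a)$ throughout, with a strictly
decreasing function $s$. A saddle point formula for the number of
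states is proved to be asymptotically exact on unit intervals of area
if and only if $a-J\gg a^{1-1/\sqrt3}(\log a)^{2/\sqrt3}$. Closer to
extremality the entropy is a staircase, however large the area, and
its profile is determined.
\end{abstract}

\section{Introduction}

The thermodynamical entropy of a stationary black hole depends only on
its area. In a microscopic theory, however, a prescribed angular
momentum restricts the states to be counted, and the restriction
becomes severe near the largest value that the area allows.

For loop quantum gravity it was suggested in Ref.\ \cite{Krasnov} that
angular momentum is composed of the spins at the horizon punctures.
Ref.\ \cite{Bojowald} defined a corresponding operator and drew two
conclusions about entropy. With area $A=8\pi\gamma\lP^2a$ and angular
momentum $\hbar J$, the leading term is unaffected by rotation if
$J\ll a$, and the entropy is at most logarithmic in the extremal case
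$a=\sqrt{J(J+1)}$. The range in between was left open. Moreover, the
counting used there \cite{ABK} was later corrected, since all spins
contribute at leading order \cite{DL,Meissner}.

Parts of this range have since been treated. A Gaussian dependence on
$J$ for slow rotation was found in Ref.\ \cite{Meissner}, and in a
related polymer model in Ref.\ \cite{Bianchi}. Ref.\ \cite{FPPR} gave
a Chern--Simons description in which the puncture spins couple to $J$.
For this model, at large level and with all spins equal to $\half$,
Ref.\ \cite{BNP} computed the leading entropy for $J\propto a$ and
observed that it depends on $J/a$. Lagrange multipliers for area and
spin projection \cite{GM} have recently been applied to rotating
horizons in a saddle point approximation, with an expansion for small
$J/a$ \cite{Nanda}. A separate line of work concerns the staircase in
the entropy of small non-rotating horizons \cite{CDF}, its explanation
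as a resonance in a random walk \cite{Sahlmann}, and its fate at large
area \cite{BV,CB}.

Here we cover the whole range of $J$, with proofs, for the three usual
ways of counting. The smooth formula is established in Eq.\
(\ref{Smooth}), and Eq.\ (\ref{Fail}) shows that its range of validity
cannot be enlarged. Eqs.\ (\ref{Cross})--(\ref{Fixed}) replace it near
extremality, and Eq.\ (\ref{All}) holds everywhere. At fixed $J/a<1$
the smooth formula is of a type familiar from renewal theory
\cite{BM}, from which we take the method of exponential tilting. Limit
theorems for a fixed distribution do not reach $J/a\to1$, where the
tilted distribution degenerates. The uniformity in this limit, the
threshold and the near-extremal staircase are, to our knowledge, new.

We take the angular momentum operator of Ref.\ \cite{Bojowald} as
given and, as there, make no identifications modulo the Chern--Simons
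level. The quantization of Ref.\ \cite{AEV}, where rotation does not
constrain the puncture spins, poses a different counting problem.
``Extremal'' refers to the quantum inequality $a\geq\sqrt{J(J+1)}$.
The classical Kerr range is $J\leq\gamma a$, and for $\gamma<1$ it
lies entirely in the smooth regime.

\section{The Joint Spectrum of Area and Angular Momentum}

A puncture has labels $j\in\half\N$ and $m\in\{-j,\ldots,j\}$, and
area $\alpha_j:=\sqrt{j(j+1)}$. For $J\in\half\N_0$ and
$a\geq\max(2,\alpha_J)$ consider the ordered sequences of any number
$n\geq1$ of punctures with
\[
 \sum_{p=1}^n\alpha_{j_p}\leq a\,,\qquad\sum_{p=1}^nm_p=J\,.
\]
We write $\Sbh=\log N(a,J)$, where $N$ is any one of the following:
\begin{enumerate}
\item[(i)] the number of such sequences with all $m_p=\pm j_p$, which
  is the counting of surface states of Refs.\ \cite{DL,Meissner};
\item[(ii)] the number of all such sequences \cite{GM}, which is the
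  degeneracy of $\hat L_3=\hbar J$;
\item[(iii)] the number of multiplets of total spin $J$, as in the
  $SU(2)$-countings \cite{KM,ENP,FPPR}. This is (ii) at $J$ minus (ii)
  at $J+1$.
\end{enumerate}
Sums over labels are restricted to $m=\pm j$ in case (i) only. Number
(ii) is the largest of the three. We call a puncture \emph{aligned} if
$m=j$. A sequence of aligned punctures is a highest weight vector, and
so is counted in all three cases.

Limits are taken along arbitrary sequences $(a,J)$ with $a\to\infty$.
The results are therefore uniform, and in the proofs we may pass to
subsequences. The letters $c,C$ denote positive constants which do not
depend on $a,J$. We write $X\sim Y$ for $X/Y\to1$ and $X\asymp Y$ for
$c\leq X/Y\leq C$. Further, $\{y\}$ is the fractional part of $y$,
$\|y\|$ its distance from $\Z$, and $y_+=\max(y,0)$.

For real $\mu$ define $\beta(\mu)>|\mu|$ by
\begin{equation}\label{Norm}
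 \sum_{j,m}e^{-\beta\alpha_j+\mu m}=1\,.
\end{equation}
The sum decreases from $\infty$ to $0$ on $\beta>|\mu|$, so
$\beta(\mu)$ is unique, even and analytic. The terms form a
probability distribution on the labels, with averages $\av{\cdot}$.
Differentiation gives
\[
 \beta'=\frac{\av{m}}{\av{\alpha}}\,,\qquad
 \beta''=\frac{\av{(m-\beta'\alpha)^2}}{\av{\alpha}}>0\,.
\]

To study large $\mu$ we introduce the \emph{excess} of a puncture,
\[
 d:=2(\alpha_j-m)=1-\eta_j+2(j-m)\,,\qquad
 \eta_j:=\frac{1}{2j+1+2\alpha_j}\leq\frac{1}{4j}\,.
\]
Its smallest value is $\omega:=1-\eta_{1/2}=\sqrt3-1$, and the next is
$1-\eta_1=2\sqrt2-2>0.828$. With $q:=e^{-\beta/2}$ and
$\kappa:=\beta-\mu$, the aligned label of spin $j$ has probability
$q^{1-\eta_j}e^{-\kappa j}$. Each unit by which $m$ is lowered costs a
factor $e^{-\mu}$, so the other labels have total probability
$O(e^{-\mu})$ as $\mu\to\infty$. Eq.\ (\ref{Norm}) then implies
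$q\leq e^{\kappa/2}-1\leq2q^\omega$, and hence $e^{-\mu}=O(q^2)$.
Since
\[
 \sum_{j\geq1}(q^{1-\eta_j}-q)e^{-\kappa j}\leq
 \half\beta q^{1-\eta_1}\sum_j\eta_je^{-\kappa j}
 =O(\beta^2q^{1-\eta_1})=O(q^{4/5})\,,
\]
it takes the form $1=2q/\kappa+q^\omega+O(q^{4/5})$, that is,
\begin{equation}\label{Kappa}
 \kappa=2q\left(1+q^\omega+O(q^{4/5})\right).
\end{equation}
Thus the distribution approaches, in total variation, a geometric one
on the aligned labels. The vector $V:=(d,\kappa m)$ converges in
distribution to $(1,X)$, with $X$ exponential of mean one. The same
estimates with $e^{-\kappa j/2}$ in place of $e^{-\kappa j}$ give
$\av{e^{c|V|}}\leq C$ for large $\mu$. For bounded $\mu\geq0$ this
holds because $\kappa\asymp1$. Exponential moments of $V$ are
therefore bounded uniformly in $\mu\geq0$, and its moments converge as
$\mu\to\infty$.

In particular $\beta'\to1$, so for $x:=J/a\in[0,1)$ there is exactly
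one $\mu\geq0$ with $\beta'(\mu)=x$. We use this value from now on,
and define
\begin{equation}\label{s}
 s(x):=\beta(\mu)-\mu x=\min_{\nu}\left(\beta(\nu)-\nu x\right).
\end{equation}
As $s'=-\mu$, this function is strictly decreasing and strictly
concave. The approach to extremality will be described by
\begin{equation}\label{Par}
 D:=2(a-J)\,,\quad R:=\frac{2J}{D}\,,\quad\lambda:=DR^{-\omega}\,,
 \quad D_c:=a^{1-1/\sqrt3}(\log a)^{2/\sqrt3}\,.
\end{equation}
Given $\sum_pm_p=J$, the area condition is $\sum_pd_p\leq D$. The
typical number of punctures is $n_0:=a/\av{\alpha}=D/\av{d}\asymp D$,
and $n_0\av{m}=J$. For $\mu\to\infty$ we have
$R=2\av{m}/\av{d}\sim2/\kappa\sim1/q$. In this limit $\lambda$ is
asymptotically the mean number of punctures of spin $\half$, and
\begin{equation}\label{Lambda}
 \lambda=\frac{D^{\sqrt3}}{(2J)^{\sqrt3-1}}\asymp
 \left(\frac{D}{D_c}\right)^{\sqrt3}\log^2a\,.
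\end{equation}

We also need the variance
\[
 \sigma^2:=\kappa^2\left\langle\left(m-\av{m}d/\av{d}\right)^2
 \right\rangle=\frac{\kappa^2\av{\alpha}\beta''}{(1-x)^2}\,.
\]
It tends to $1$ as $\mu\to\infty$, so $\sigma\asymp1$ for all
$\mu\geq0$. Using $\av{d}=2(1-x)\av{\alpha}$, the saddle point
expression to be compared with $N$ can be written in two ways:
\begin{equation}\label{Nzero}
 N_0(a,J):=\frac{\chi\,e^{a\,s(J/a)}}
 {2\beta\av{\alpha}\sqrt{2\pi a\beta''}}
 =\frac{\chi\,\kappa\,e^{a\,s(J/a)}}
 {\beta\av{d}\sigma\sqrt{2\pi n_0}}\,.
\end{equation}
Here $\chi:=1$ in cases (i) and (ii), and
$\chi:=1-e^{-\mu}+(2a\beta''(0))^{-1}$ in case (iii). The factor
multiplying $e^{as}$ always lies between $a^{-C}$ and $C$.

For $R\to\infty$ this becomes elementary. Parametrize the minimization
in (\ref{s}) by $v=qR$, where the minimizer tends to $1$. By
(\ref{Kappa}), $as/D$ is the minimum near $v=1$ of
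\[
 \log R+v-\log v+R^{-\omega}v^{1+\omega}+O(R^{-4/5})\,.
\]
The choice $v=1$ gives an upper bound. The inequalities
$v-\log v\geq1+\frac14(v-1)^2$ and $v^{1+\omega}\geq1-2|v-1|$ show
that it is correct up to $O(R^{-2\omega}+R^{-4/5})$. Hence
\begin{equation}\label{sNear}
 a\,s(J/a)=D\log R+D+\lambda+O(DR^{-4/5})\,.
\end{equation}
The error tends to zero if $D=o(J^{4/9})$, and then
\begin{equation}\label{NzeroNear}
 N_0\sim\frac{Be^{\lambda}}{\log R}\,,\qquad
 B:=\frac{R^{D-1}e^D}{\sqrt{2\pi D}}\,.
\end{equation}

\section{Horizons Away from Extremality}

In this section we assume $D/D_c\to\infty$, so that
$n_0\geq a^{2/5}$ eventually. We may suppose that $\mu$ converges or
tends to infinity. In the second case (\ref{Lambda}) and
$\beta=O(\log a)$ give $\lambda/\beta^2\to\infty$.

Fix a smooth function $0\leq w\leq1$ which is supported in
$[\frac12,2]$ and equals $1$ on $[\frac34,\frac32]$. For bounded $F$
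put
\[
 I[F]:=\sum w(n/n_0)\,e^{-\beta a'+\mu J}F\left(\beta(a-a')\right),
\]
summed over all states (multiplets in case (iii)) of angular momentum
$J$, where $n$ is the number of punctures and the area $a'$ is
unrestricted. This functional is positive. Take $f(y):=e^{-y}$ for
$y\geq0$ and $f(y):=0$ otherwise. Without the factor $w$, $I[f]$ would
be exactly $e^{-as}N$.

The cutoff removes little. Indeed, $e^{-\beta a'+\mu J}$ is the
probability of a sequence of $n$ independent labels, and
$2(a-a')=D-\sum_pd_p$. For $n>\frac32n_0$ the event $\sum_pd_p\leq D$
has probability at most $e^{-cD}$ by the exponential Chebyshev
inequality. For $n<\frac34n_0$ the same holds for
$\sum_pd_p\geq\frac78D$, and outside this event
$f\leq e^{-\beta D/16}$. Only $n\leq2a$ occurs, and the omitted terms
of case (iii) are bounded by those of case (ii). Thus
\begin{equation}\label{Cut}
 e^{-as}N=I[f]+O(ae^{-cD})\,.
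\end{equation}

We use a standard approximation result \cite{GV},
\cite[Sec.\ 8.3]{MV}: there are continuous integrable functions
$F_-\leq f\leq F_+$ with compactly supported Fourier transforms and
with $\int(F_+-F_-)$ as small as desired. By positivity it suffices to
evaluate $I[F]$ for a fixed $F$ of this kind. Let
$\hat F(\xi)=\int F(y)e^{i\xi y}\md y$; constants may now depend on
$F$. Fourier inversion for $F$ and for the condition on $\sum_pm_p$
gives
\begin{equation}\label{Fourier}
 I[F]=\frac{\kappa}{4\pi^2\beta}\int_{|t|\leq C\beta}\md t
 \int_{|u|\leq2\pi/\kappa}\md u\;\hat F(2t/\beta)\,e^{-in_0r}\,H\,G\,,
\end{equation}
where
\[
 r:=t\av{d}+u\kappa\av{m}\,,\qquad
 G:=\sum_nw(n/n_0)\,\phi^n\,,\qquad
 \phi:=\av{e^{i(td+u\kappa m)}}\,.
\]
In cases (i) and (ii), $H=1$. If the sum defining $I$ is instead taken
over sequences with $\sum_pm_p=J+k$, the integrand acquires the factor
$e^{-kz}$, where $z:=\mu+i(\kappa u-2t)$. In case (iii) we can
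therefore use $H=1-e^{-z}$, and we do so if $J/\sqrt a\to\infty$. For
each sequence of spins, the number of multiplets is also the
difference of the degeneracies at $-J$ and $-J-1$. Averaging the two
expressions gives
\begin{equation}\label{Hsym}
 H=\half(1-e^{-z})(1-e^{(2J+1)z})\,,
\end{equation}
which we use if $J=O(\sqrt a)$. With these choices $H$ is always
bounded.

Summing by parts $K$ times yields, for every $K$,
\begin{equation}\label{Gbound}
 |G|\leq C_K\,n_0\left(1+n_0|1-\phi|\right)^{-K}.
\end{equation}
So we have to locate the points where $\phi$ is close to $1$.

Suppose first that $\mu$ is bounded. Then $\phi=1$ requires
$2t\alpha_j+(\kappa u-2t)m\in2\pi\Z$ for all labels. Adding the
conditions for $m=\pm j$ gives $4t\alpha_j\in2\pi\Z$, which forces
$t=0$ because $\alpha_1/\alpha_{1/2}$ is irrational. The label
$m=\half$ then forces $u=0$. The domain of integration is bounded, and
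the matrix of second moments of $V$ is non-degenerate. By compactness,
\begin{equation}\label{GapOne}
 \re(1-\phi)\geq c\min(1,t^2+u^2)\,.
\end{equation}

For $\mu\to\infty$ almost all punctures have $d$ close to $1$, and
resonances appear near $t\in2\pi\Z$. Write $t=2\pi k+\tau$ with
$|\tau|\leq\pi$, $|k|\leq C\beta$, and put $E:=\min(1,\tau^2+u^2)$. We
estimate $\re(1-\phi)=\av{1-\cos(td+u\kappa m)}$ in two ways, using
\[
 1-\cos(y+y')\geq\half(1-\cos y)-(1-\cos y')\,.
\]
First keep only the aligned labels with $1\leq\kappa j\leq2$. Their
number is $\asymp1/\kappa$, each has probability at least $c\kappa$,
and their phases are $\tau+u\kappa j+O(|t|\kappa)$ modulo $2\pi$. The
arithmetic mean of $e^{iu\kappa j}$ over these labels is a normalized
geometric sum, of modulus at most $1-c\min(1,u^2)$. Also
$1-\cos(\tau+u\kappa j)\geq\half(1-\cos\tau)-2u^2$ for each of them.
Together these two facts bound the mean of $1-\cos(\tau+u\kappa j)$
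from below by $cE$, so
\[
 \re(1-\phi)\geq cE-Ct^2R^{-2}\,.
\]
Next keep only the label $j=m=\half$. Its probability is
$\asymp R^{-\omega}$ and its phase is
$2\pi k\omega+\tau\omega+\half\kappa u$, so
\[
 \re(1-\phi)\geq R^{-\omega}\left(c\|k\sqrt3\|^2-CE\right).
\]
For $k\neq0$ we have $\|k\sqrt3\|\geq1/(4|k|)$, since $3k^2$ differs
from every square by at least $1$. The term
$t^2R^{-2}=O(R^{-2}\log^2R)$ is thus negligible compared with
$R^{-\omega}\|k\sqrt3\|^2$. For $k=0$ it is negligible compared with
$E$. Adding the two estimates, we obtain
\begin{equation}\label{GapTwo}
 \re(1-\phi)\geq c\left(E+R^{-\omega}\|k\sqrt3\|^2\right).
\end{equation}

Consider discs of a small fixed radius in the $(t,u)$-plane, one
around the origin and, if $\mu\to\infty$, one around each point
$(2\pi k,0)$. By (\ref{Gbound})--(\ref{GapTwo}), their complement
contributes to (\ref{Fourier}) less than any power of $1/a$.

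For $\mu\to\infty$, a label is aligned and has $j\geq\sqrt R$ with
probability tending to $1$, and for such labels $t\eta_j\to0$.
Uniformly on all the discs, therefore,
\[
 \partial_t\im\phi=\av{d\cos(td+u\kappa m)}
 =\int_0^\infty e^{-X}\cos(\tau+uX)\,\md X+o(1)\geq\half\,.
\]
On the disc with $k\neq0$, Eqs.\ (\ref{Gbound}) and (\ref{GapTwo})
with $K=4$ and $n_0R^{-\omega}\asymp\lambda$ give
\[
 |G|\leq\frac{Cn_0}{(1+n_0|\im\phi|)^2\,(1+n_0u^2)\,
 \lambda\|k\sqrt3\|^2}\,.
\]
We integrate using $\im\phi$ and $u$ as variables. The points
$k\sqrt3$ with $|k|\leq C\beta$, including $0$, are at least $c/\beta$
apart modulo $1$. Hence these discs together contribute to the
integral in (\ref{Fourier}) at most
\begin{equation}\label{Res}
 \frac{C}{\lambda\sqrt{n_0}}\sum_{0<|k|\leq C\beta}\|k\sqrt3\|^{-2}
 \leq\frac{C\beta^2}{\lambda\sqrt{n_0}}=o(\chi/\sqrt{n_0})\,.
\end{equation}
This is the step which requires $D\gg D_c$.

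On the central disc we have
$|1-\phi+ir|\leq C(t^2+u^2)\leq C\re(1-\phi)$, and thus
$|1-\phi|\geq c(|r|+u^2)$. In the variables $r'=n_0r$ and
$u'=\sqrt{n_0}\,u$ it follows that
$|G|/n_0\leq C_K(1+|r'|+u'^2)^{-K}$. The bounded third moments of $V$
give $n_0(\phi-1)=ir'-\half\sigma^2u'^2+o(1)$ pointwise, so that
\[
 \frac{G}{n_0}=\int w(v)\,e^{v(ir'-\sigma^2u'^2/2)}\,\md v+o(1)\,.
\]
Multiplied by $e^{-ir'}$ and integrated over $r'$, the integral on the
right gives $2\pi e^{-\sigma^2u'^2/2}$, because $w(1)=1$.

It remains to treat $H/\chi$ in case (iii). If $J/\sqrt a\to\infty$,
then $\mu\sqrt a\to\infty$, $\chi\sim1-e^{-\mu}$, and
\[
 \left|\frac{H}{1-e^{-\mu}}-1\right|\leq
 \frac{\min(2,|\kappa u-2t|)}{e^\mu-1}=o(1+|r'|+|u'|)\,.
\]
If instead $J/\sqrt{a\beta''(0)}\to y<\infty$, then
$\chi\sim(2J+1)/(2a\beta''(0))$ and
$\sqrt{a\beta''(0)}\,z\to\zeta:=y+i\sigma u'$. Eq.\ (\ref{Hsym}) gives
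$|H|/\chi\leq Ca|z|^2\leq C(1+|r'|+|u'|)^2$ and
\[
 \frac{H}{\chi}\to\frac{\zeta\,(1-e^{2y\zeta})}{2y}\,,
\]
to be read as $-\zeta^2$ for $y=0$. With respect to the Gaussian
weight $e^{-\sigma^2u'^2/2}$, the mean of $\zeta$ is $y$ and that of
$\zeta e^{2y\zeta}$ is $-y$. The limit therefore has mean $1$, and this
is also true for $y=0$.

In all cases dominated convergence now shows that the integral in
(\ref{Fourier}) equals
$(2\pi)^{3/2}\chi\,(\hat F(0)+o(1))/(\av{d}\sigma\sqrt{n_0})$. This
says $I[F]=e^{-as}N_0\,(\int F+o(1))$. Applying it to $F_\pm$ and
using (\ref{Cut}), we have proved that \emph{for each of the three
countings}
\begin{equation}\label{Smooth}
 N(a,J)\sim N_0(a,J)\qquad\mbox{\emph{whenever}}\quad
 \frac{a-J}{a^{1-1/\sqrt3}(\log a)^{2/\sqrt3}}\to\infty\,.
\end{equation}

\section{Near-Extremal Horizons}

If $D<1$ there is room for only one puncture, which must be aligned,
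and $N=1$. For the rest of this section we assume
$1\leq D\leq D_c\sqrt{\log a}$, a range which overlaps that of
(\ref{Smooth}). For large $a$ we then have
\[
 D\leq J^{0.43}\,,\qquad R\geq J^{0.57}\,,\qquad\lambda\leq\log^3J\,,
\]
and (\ref{NzeroNear}) applies.

An aligned sequence with $l$ punctures of spin $\half$ and $h$
punctures of higher spin has total excess at most $h+l\omega$.
Counting these sequences gives
\begin{equation}\label{Q}
 N(J+\half t,J)\geq Q(t):=
 \sum_{\substack{h\geq1,\ l\geq0\\ h+l\omega\leq t}}
 \binom{h+l}{l}\binom{2J-l-h-1}{h-1}\,.
\end{equation}
We evaluate $Q(t)$ for $D\leq t\leq D+1$. Since $D^2=o(J)$, the second
binomial coefficient is asymptotic to
\begin{equation}\label{b}
 b_h:=\frac{(2J)^{h-1}}{(h-1)!}=R^{h-1}\frac{D^{h-1}}{(h-1)!}
 \leq CBR^{h-D}\,.
\end{equation}
Here we used Stirling's formula, which also gives $b_h\sim BR^{h-D}$
if $D\to\infty$ and $h-D=o(\sqrt D)$. Lowering $h$ by one reduces a
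term by a factor $O(1/R)$. For each $l$, therefore, only the largest
value $h_l=t-l\omega-\{t-l\sqrt3\}$ matters.

Let $D\to\infty$. For $l\leq D^{1/3}$ the first binomial coefficient
is asymptotic to $D^l/l!$, so the term is asymptotic to
$BR^{t-D}R^{-\{t-l\sqrt3\}}\lambda^l/l!$. For larger $l$ it is at most
$BR^{t-D}(C\lambda)^l/l!$. Now
$\sum_{l>D^{1/3}}(C\lambda)^l/l!=o(1/R)$: for $D\geq J^{1/4}$ use
$\lambda\leq\log^3J$, and otherwise use $\lambda\leq J^{-1/4}$. These
terms are thus negligible compared with $l=0$. With
(\ref{NzeroNear}) we obtain
\begin{equation}\label{Phi}
 Q(t)\sim N_0\,R^{t-D}\,\Phi(t)\,,\qquad
 \Phi(t):=\log R\;\sum_{l=0}^\infty e^{-\lambda}\frac{\lambda^l}{l!}\,
 R^{-\{t-l\sqrt3\}}\,.
\end{equation}
For bounded $D$ the same holds with $\asymp$ in place of $\sim$. In
that case finitely many $l$ have $h_l\geq1$, while the others add
$O(1/R)$ to the right hand side and $Q(t)\geq1$.

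This lower bound already shows that (\ref{Smooth}) is optimal. The
function $\Phi$ has period $1$ and Fourier coefficients
\[
 \Phi_k=\int_0^1\Phi(t)e^{-2\pi ikt}\,\md t=
 \frac{1-1/R}{1+2\pi ik/\log R}\,
 \exp\left(\lambda(e^{-2\pi ik\sqrt3}-1)\right).
\]
By Dirichlet's approximation theorem there is an integer
$1\leq k\leq\log R$ with $\|k\sqrt3\|\leq1/\log R$. For large $R$ it
follows that
\[
 \sup\Phi-(1-1/R)=\int_0^1(\sup\Phi-\Phi)\,\md t\geq|\Phi_k|
 \geq{\textstyle\frac17}\exp\left(-2\pi^2\lambda/\log^2R\right).
\]
If $D=O(D_c)$, the last expression is bounded away from zero by
(\ref{Lambda}). Eq.\ (\ref{NzeroNear}) gives
$N_0(J+\half t,J)\sim N_0(a,J)R^{t-D}$ for $D\to\infty$, so the ratio
$N/N_0$ at area $J+\half t$ is at least $(1+o(1))\Phi(t)$. For bounded
$D$ it is at least $c\,\Phi(t)$, and at integers
$\Phi\geq e^{-\lambda}\log R\to\infty$. If $D<1$, we first increase
$a$ to $J+\half$. Consequently, \emph{if $a-J=O(D_c)$, there is a
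$c>0$ such that, for large $a$,}
\begin{equation}\label{Fail}
 \sup_{a\leq a'\leq a+1}\frac{N(a',J)}{N_0(a',J)}\geq1+c\,.
\end{equation}

We now derive matching upper bounds, for which it is enough to treat
case (ii). For a sequence of $n$ punctures let
$\rho:=\sum_p(j_p-m_p)$. The conditions on the sequence are
\begin{equation}\label{Cond}
 \sum_pj_p=J+\rho\,,\qquad\sum_p\eta_{j_p}\geq n+2\rho-D\,.
\end{equation}
They imply $n\leq2D$ and $\rho\leq\half D$. Given the spins, there are
at most $n^\rho\leq(2D)^\rho$ choices of the $m_p$.

Let $g(j)\geq0$ satisfy $g(j)\leq1$ for $j\geq R/4$, and put
$\Gamma:=\sum_{j\leq a}g(j)$ and $J':=J+\rho$. Expand
$\prod_p(1+g(j_p))$ and sum over all spins with $\sum_pj_p=J'$. The
terms with $k<n$ factors $g$ contribute at most
\[
 \binom nk\Gamma^k\frac{(2J')^{n-k-1}}{(n-k-1)!}\leq
 \frac{(2J')^{n-1}}{(n-1)!}\,\frac{1}{k!}
 \left(\frac{n^2\Gamma}{2J}\right)^k.
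\]
In the term $k=n$ one spin is at least $J/n\geq R/4$ and is determined
by the others. This term is thus at most $n\Gamma^{n-1}$, which is the
bound for $k=n-1$. Using $(J'/J)^n\leq C$ and (\ref{b}), we find
\begin{equation}\label{Weight}
 \sum_{j_1+\cdots+j_n=J+\rho}\ \prod_p\left(1+g(j_p)\right)\leq
 CBR^{n-D}\exp\left(\frac{n^2\Gamma}{2J}\right).
\end{equation}
We apply this with two choices of $g$. Both satisfy the hypothesis
because $\eta_j\leq1/R$ for $j\geq R/4$.

For the first, let $\vartheta:=\log^{-3}J$ and
$\epsilon:=J^{-1/100}$, and take
\[
 1+g(\half)=(Re^\vartheta)^{\eta_{1/2}}\,,\qquad
 1+g(j)=(Re^\vartheta)^{\eta_j}(1+\eta_j/\epsilon^2)\quad(j\geq1)\,.
\]
Then
\[
 \frac{D^2\Gamma}{2J}\leq\lambda e^\vartheta+
 CDR^{\eta_1-1}\epsilon^{-2}\log J\leq\lambda+C\,,
\]
since $0.43+0.02<0.57\cdot0.828$. Put $y:=n+2\rho-D$. From
$(n/D)^2\leq1+3y_+/D$ and $\lambda/D=o(\vartheta)$, the exponential in
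(\ref{Weight}) is at most $Ce^{\lambda+\vartheta y_+/2}$. Every
sequence obeying (\ref{Cond}) has weight at least
$(Re^\vartheta)^{y_+}$. The number of states with given $n,\rho$ is
therefore at most
\[
 CBe^\lambda\,(2D/R^2)^\rho\,R^{y-y_+}e^{-\vartheta y_+/2}\,.
\]
For the states with $\sum_{j_p\geq1}\eta_{j_p}>\epsilon$ the weight is
larger by a factor of at least $1/\epsilon$, so this bound gains a
factor $\epsilon$. Summing over $n$ and $\rho$, these states and those
with $\rho\geq1$ number at most
$CBe^\lambda\vartheta^{-1}(\epsilon+D/R^2)=o(N_0)$. All remaining
states are aligned and satisfy $h+l\omega\leq D+\epsilon$, so they are
counted by $Q(D+\epsilon)$. Thus, \emph{for $D\to\infty$ with
$D\leq D_c\sqrt{\log a}$,}
\begin{equation}\label{Cross}
 (1+o(1))\,\Phi(D)\leq\frac{N}{N_0}\leq
 (1+o(1))\,\Phi(D+J^{-1/100})+o(1)\,.
\end{equation}
So $\Phi$ describes the crossover. It is a sawtooth of width
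$1/\log R$, averaged over the shifts by $\sqrt3$ which a Poisson
number of punctures of spin $\half$ produces.

Further below the threshold $\Phi$ is mostly small, and we need a
bound without an additive error. Fix $\delta>0$ and $0<\epsilon<1$,
on which the constants may now depend, and assume
$D\leq a^{1-1/\sqrt3-\delta}$. Then $\lambda\leq J^{-\delta}$ for
large $a$. With $W:=J/D^2\geq J^{0.14}$ choose
\[
 1+g(j)=W\quad(j\leq10/\epsilon)\,,\qquad
 1+g(j)=R^{(1+1/\epsilon)\eta_j}\quad(j>10/\epsilon)\,.
\]
Then $\Gamma\leq CW+CR^{1/20}\log^2J\leq CW$, and the exponential in
(\ref{Weight}) is bounded. Consider a sequence obeying (\ref{Cond})
with exactly $l$ spins $j_p\leq10/\epsilon$. Its weight is at least
$W^lR^{(1+1/\epsilon)y_+}$, where now
\[
 y:=n+2\rho-D-l\eta_{1/2}\in\Z+l\sqrt3-D\,.
\]
Since $R^{\eta_{1/2}}/W=2\lambda$, Eq.\ (\ref{Weight}) yields
\[
 N\leq CB\sum_{\rho\geq0}(2D/R^2)^\rho\sum_{l\geq0}(2\lambda)^l
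 \sum_{y\in\Z+l\sqrt3-D}R^{y-(1+1/\epsilon)y_+}\,.
\]
The largest $y\leq\epsilon$ in the last sum is
$y_l=\epsilon-\{D+\epsilon-l\sqrt3\}>-1$. The terms with
$y\leq\epsilon$ add up to at most $2R^{y_l}$, and the others to at
most $2/R\leq2R^{y_l}$. The values $l>2/\delta$ are negligible
compared with $l=0$, and for the rest
$(2\lambda)^l\leq C\lambda^l/l!$. Comparison with (\ref{Phi}) proves
\begin{equation}\label{Sandwich}
 Q(D)\leq N\leq C\,Q(D+\epsilon)\,.
\end{equation}

The two sides agree up to a bounded factor unless $D$ lies just below
a step. Explicitly, \emph{if $1\leq D\leq a^{1-1/\sqrt3-\delta}$ and
$\{D-l\sqrt3\}<1-\epsilon$ for $0\leq l\leq2/\delta$, then}
\begin{equation}\label{Stair}
 \Sbh=(D-1)\log R+D-\half\log D+
 \max_{l\in\N_0}\left(l\log\lambda-\{D-l\sqrt3\}\log R\right)+O(1)\,.
\end{equation}
The excluded values fill a fraction of at most $(1+2/\delta)\epsilon$
of each unit interval, and (\ref{Sandwich}) still applies to them. For
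\emph{any fixed} $D\geq1$ we can choose $\epsilon<1-\{D\}$, and then
(\ref{Q}) and (\ref{Sandwich}) give
\begin{equation}\label{Fixed}
 \Sbh=\left(\lfloor2(a-J)\rfloor-1\right)\log J+O(1)\,.
\end{equation}
Each additional area $4\pi\gamma\lP^2$ thus raises the entropy of a
near-extremal horizon by a step of height $\log J+O(1)$.

\section{Entropy of Rotating Isolated Horizons}

The two regimes can now be combined. The probabilities of the
sequences of a given length add up to at most $1$, and only $n\leq2a$
occurs, so $N\leq2a\,e^{as}$ always. A lower bound
$N\geq a^{-C}e^{as}$ follows from (\ref{Smooth}) if $D/D_c\to\infty$.
If $1\leq D=O(D_c)$ it follows from (\ref{Q}), (\ref{Phi}) and
$\Phi\geq1/R$, and if $D<1$ from $N=1$ and (\ref{sNear}). Hence,
\emph{for each of the three countings and uniformly in all $J$ with
$\sqrt{J(J+1)}\leq a$,}
\begin{equation}\label{All}
 \Sbh=a\,s(J/a)+O(\log a)\,.
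\end{equation}
By (\ref{Smooth}) and (\ref{Fail}), \emph{the sharper formula
$\Sbh=\log N_0+o(1)$ holds uniformly for areas in $[a,a+1]$ if and
only if $(a-J)/D_c\to\infty$.}

When $J/a$ stays away from $1$, Eq.\ (\ref{Nzero}) shows that the
logarithmic term is $-\half\log a$ in cases (i) and (ii). In case
(iii) it is $-\frac32\log a+\log(2J+1)$, because
$\chi\asymp(2J+1)/a$. Rotation therefore turns the coefficient
$-\frac32$ of Ref.\ \cite{KM} into $-\half$ once $J$ is proportional
to the area.

The Bekenstein--Hawking formula at $J=0$ requires
$\gamma=\beta(0)/2\pi$, which reproduces the known values
$0.2375\ldots$ in case (i) and $0.2739\ldots$ in the other two
\cite{Meissner,GM}. With this choice,
\[
 \Sbh=\frac{s(J/a)}{s(0)}\,\frac{A}{4\lP^2}+O(\log a)\,.
\]
The function $s$ starts as $\beta(0)-x^2/(2\beta''(0))+O(x^4)$. By
(\ref{sNear}) it vanishes like $2(1-x)\log\frac1{1-x}$ as $x\to1$, in
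all three countings.

This also determines how far the two conclusions of Ref.\
\cite{Bojowald} extend. Since $s$ is strictly decreasing,
$\Sbh\sim A/4\lP^2$ holds if and only if $J/a\to0$, so the dependence
on $J$ found in Ref.\ \cite{BNP} for a single spin persists when all
spins are included. And since $as\geq\half\beta D$, with
$\beta\asymp\log(2+R)$, Eqs.\ (\ref{sNear}) and (\ref{All}) show that
the entropy is $O(\log a)$ if and only if $a-J$ is bounded.

\begin{thebibliography}{99}

\bibitem{Krasnov} K.~Krasnov, Quanta of geometry and rotating black
holes, Class.\ Quantum Grav.\ 16 (1999) L15, gr-qc/9902015.

\bibitem{Bojowald} M.~Bojowald, Angular momentum in loop quantum
gravity, gr-qc/0008054.

\bibitem{ABK} A.~Ashtekar, J.~C.~Baez and K.~Krasnov, Quantum geometry
of isolated horizons and black hole entropy, Adv.\ Theor.\ Math.\
Phys.\ 4 (2000) 1, gr-qc/0005126.

\bibitem{DL} M.~Domaga{\l}a and J.~Lewandowski, Black hole entropy
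from quantum geometry, Class.\ Quantum Grav.\ 21 (2004) 5233,
gr-qc/0407051.

\bibitem{Meissner} K.~A.~Meissner, Black hole entropy in loop quantum
gravity, Class.\ Quantum Grav.\ 21 (2004) 5245, gr-qc/0407052.

\bibitem{Bianchi} E.~Bianchi, Black hole entropy, loop gravity, and
polymer physics, Class.\ Quantum Grav.\ 28 (2011) 114006,
arXiv:1011.5628.

\bibitem{FPPR} E.~Frodden, A.~Perez, D.~Pranzetti and C.~R\"oken,
Modelling black holes with angular momentum in loop quantum gravity,
Gen.\ Rel.\ Grav.\ 46 (2014) 1828, arXiv:1212.5166.

\bibitem{BNP} J.~Ben Achour, K.~Noui and A.~Perez, Analytic
continuation of the rotating black hole state counting,
arXiv:1607.02380.

\bibitem{GM} A.~Ghosh and P.~Mitra, Counting black hole microscopic
states in loop quantum gravity, Phys.\ Rev.\ D 74 (2006) 064026,
hep-th/0605125.

\bibitem{Nanda} P.~Nanda, Microstate counting for rotating (type II)
isolated horizons, arXiv:2603.19763.

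\bibitem{CDF} A.~Corichi, J.~D\'{\i}az-Polo and E.~Fern\'andez-Borja,
Black hole entropy quantization, Phys.\ Rev.\ Lett.\ 98 (2007) 181301.

\bibitem{Sahlmann} H.~Sahlmann, Toward explaining black hole entropy
quantization in loop quantum gravity, Phys.\ Rev.\ D 76 (2007) 104050.

\bibitem{BV} J.~F.~Barbero G.\ and E.~J.~S.~Villase\~nor, On the
computation of black hole entropy in loop quantum gravity, Class.\
Quantum Grav.\ 26 (2009) 035017, arXiv:0810.1599.

\bibitem{CB} X.~Cao and A.~Barrau, The entropy of large black holes in
loop quantum gravity: A combinatorics/analysis approach,
arXiv:1111.1975.

\bibitem{BM} A.~A.~Borovkov and A.~A.~Mogulskii, Integro-local limit
theorems for compound renewal processes under Cram\'er's condition.\
II, Siberian Math.\ J.\ 59 (2018) 578.

\bibitem{AEV} A.~Ashtekar, J.~Engle and C.~Van Den Broeck, Quantum
horizons and black hole entropy: Inclusion of distortion and rotation,
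Class.\ Quantum Grav.\ 22 (2005) L27, gr-qc/0412003.

\bibitem{KM} R.~K.~Kaul and P.~Majumdar, Logarithmic correction to the
Bekenstein--Hawking entropy, Phys.\ Rev.\ Lett.\ 84 (2000) 5255,
gr-qc/0002040.

\bibitem{ENP} J.~Engle, K.~Noui and A.~Perez, Black hole entropy and
$SU(2)$ Chern--Simons theory, Phys.\ Rev.\ Lett.\ 105 (2010) 031302,
arXiv:0905.3168.

\bibitem{GV} S.~W.~Graham and J.~D.~Vaaler, A class of extremal
functions for the Fourier transform, Trans.\ Amer.\ Math.\ Soc.\ 265
(1981) 283.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative
Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
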